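\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{Twisted cotangent bundles of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with vanishing first Chern class. We show that the twisted cotangent bundle $\Omega_X\tw{\alpha}$ is pseudoeffective for every nef class $\alpha$ with $\alpha^n\geq 2^{2n-1}$. The constant is optimal for surfaces, and any such constant must grow exponentially with $n$. The proof combines a count of sections on $X\times X$ along the diagonal, a bound for twisted symmetric differentials, and a deformation to projective manifolds.

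This proves the conjecture of Anella and H\"oring that, in each dimension, $\Omega_X\otimes H$ is pseudoeffective for all but finitely many families of polarized hyperk\"ahler manifolds $(X,H)$. It also extends their conjecture to all Calabi--Yau manifolds. We further obtain a version for arbitrary normal projective varieties and a volume bound for RC-positive metrics.
\end{abstract}

\section{Introduction}

Pseudoeffectivity of the cotangent bundle detects geometry that slope stability misses. Let $X$ be a compact K\"ahler manifold of dimension $n\geq2$, let $p:\PP(\Omega_X)\to X$ be the bundle of lines in the tangent bundle, and let $\zeta=c_1(\OO_{\PP(\Omega_X)}(1))$. If $c_1(X)=0$, then $\Omega_X$ is semistable of slope zero for every K\"ahler class. Nevertheless, $\zeta$ is not pseudoeffective when $X$ is a projective K3 surface \cite{Nak04} or, more generally, a projective manifold whose holonomy is $SU(n)$ or $Sp(n/2)$ \cite{HP19}.

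The failure is measured by twisting. For $\alpha\in H^{1,1}(X,\RR)$, we say that $\Omega_X\tw{\alpha}$ is pseudoeffective, or big, if the class $\zeta+p^*\alpha$ is. For infinitely many families of polarized K3 surfaces $(X,H)$, Gounelas and Ottem \cite[Theorem B]{GO20} found that $\Omega_X\tw{tH}$ becomes pseudoeffective exactly when $(tH)^2$ reaches $8$. This led to the following conjecture \cite[Section 1]{AH21}.

\begin{conjecture}[Anella--H\"oring]
In each dimension, there are only finitely many deformation families of polarized hyperk\"ahler manifolds $(X,H)$ for which $\Omega_X\otimes H$ is not pseudoeffective.
\end{conjecture}

We prove the conjecture through an explicit criterion that does not involve a symplectic form.

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq 2$ with $c_1(X)=0$ in $H^2(X,\RR)$, and let $\alpha\in H^{1,1}(X,\RR)$ be nef. If
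\[
\alpha^n\geq 2^{2n-1},
\]
then $\Omega_X\tw{\alpha}$ is pseudoeffective. If the inequality is strict, then $\Omega_X\tw{\alpha}$ is big.
\end{theorem}

Polarized manifolds with $c_1=0$ and bounded degree form a bounded family, so we obtain the following.

\begin{corollary}\label{cor AH}
In each dimension, there are only finitely many deformation families of polarized manifolds $(X,H)$ with $c_1(X)=0$ for which $\Omega_X\otimes H$ is not big. In particular, the conjecture of Anella and H\"oring is true.
\end{corollary}

Here is what was known. Anella and H\"oring \cite{AH21} proved Theorem \ref{main} for K3 surfaces. For hyperk\"ahler manifolds of higher dimension, they obtained a criterion whose constant depends on the deformation type, and deduced their conjecture when the underlying differentiable manifold is fixed. Recently, the hyperk\"ahler SYZ conjecture was proved by OpenAI \cite{OAI26} and by Engel and Mauri \cite{EM26}. By \cite{EFGMS25}, there are therefore finitely many deformation types with $b_2\geq5$ in each dimension. Together with \cite{AH21}, this gives the conjecture for $b_2\geq 5$, with no explicit bound on the degree of the exceptions.

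Theorem \ref{main} supplies such a bound and includes the cases $b_2=3,4$. It also applies to Calabi--Yau manifolds with $h^{2,0}=0$. For these, finiteness of deformation types is open already in dimension three. The method of \cite{AH21} is not available for them either, since it passes through non-projective deformations.

The proof has two steps. Suppose first that $X$ is projective and $H$ is ample. We expand the sections of $H^k\boxtimes H^k$ on $X\times X$ along the diagonal. Their leading terms are sections of $S^j\Omega_X\otimes H^{2k}$. The slope of $\Omega_X$ bounds the number of these for each $j$ (Lemma \ref{upper}), and the bound is linear in $H^n$. The number of sections on $X\times X$ is quadratic in $H^n$. So when $H^n$ is large, some section must vanish along the diagonal to an order $j$ much larger than $k$. In the second step, we pass to K\"ahler manifolds by deformation.

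Counting sections by their order along a subvariety is a classical device; see Hartshorne \cite{Har68} and, for its use along the diagonal in algebraicity criteria for foliations, \cite{Bos01,CP19}. For K3 surfaces, Gounelas and Ottem already produce twisted symmetric differentials from the diagonal, by restricting divisors from the Hilbert square. Lemma \ref{upper} is an estimate of Le Potier--Simpson type \cite[Section 3.3]{HL10}. Its two additional features are uniformity in the symmetric power and a correction term coming from the pseudoeffective threshold. Jets at a moving point have also been used to bound volumes when $\Omega_X$ is negative \cite{Ran98,DS26,LZ26}, but those bounds give no information at slope zero.

The first step uses only an upper bound for the slopes of the cotangent sheaf, and it proves a more general statement.

\begin{theorem}\label{general}
Let $X$ be a normal projective variety of dimension $n\geq2$ with smooth locus $U$. Let $H$ be an ample line bundle, and put $\alpha=t\,c_1(H)$ with $t>0$. Suppose $\nu\geq0$ satisfies
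\begin{equation}\label{slope}
c_1(\mathcal F)\cdot\alpha^{n-1}\leq \nu\,\rank(\mathcal F)\,\alpha^n
\quad\text{for every coherent subsheaf }\mathcal F\subset\Omega_X^{**}.
\end{equation}
If
\[
\alpha^n>2^{2n-1}(1+\nu)^{n-1},
\]
then $H^0(U,S^j\Omega_U\otimes H^m)\neq0$ for some integers $j\geq1$ and $m<tj$. In particular, if $X$ is smooth, then $\Omega_X\tw{\alpha}$ is big.
\end{theorem}

For klt varieties with numerically trivial canonical class, one may take $\nu=0$ by \cite{Gue16}. Two further cases are the following.

\begin{corollary}\label{cor other}
Let $n\geq2$.
\begin{enumerate}
\item If $X$ is a projective $n$-fold with $-K_X$ nef and $\alpha$ is a nef $\RR$-divisor class with $\alpha^n\geq2^{2n-1}$, then $\Omega_X\tw{\alpha}$ is pseudoeffective.
\item For each $\varepsilon>0$, there are only finitely many deformation families of projective $n$-folds with $K_X$ ample for which $\Omega_X\tw{\varepsilon K_X}$ is not big.
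\end{enumerate}
\end{corollary}

We do not know the best constant in Theorem \ref{main} for $n\geq3$, but the shape of the bounds cannot be improved.

\begin{proposition}\label{sharp}\
\begin{enumerate}
\item For $n=2$, the constant $2^{2n-1}=8$ in Theorem \ref{main} is optimal.
\item For even $n$, it cannot be replaced by a number smaller than $n!\,(4/n)^n$, which exceeds $(4/e)^n$.
\item In Theorem \ref{general}, the exponent $n-1$ of $1+\nu$ cannot be lowered, even if $2^{2n-1}$ is replaced by another constant depending on $n$.
\end{enumerate}
\end{proposition}

Finally, Theorem \ref{main} has a consequence for curvature. Let $\omega$ be a K\"ahler form on $X$. Define $c(X,\omega)$ to be the supremum of the numbers $c$ for which there is a Hermitian metric $h$ on $T^{1,0}X$, with Chern curvature $R^h$, such that the $(1,1)$-form
\begin{equation}\label{RC}
\langle\sqrt{-1}R^hv,v\rangle_h-c\,|v|_h^2\,\omega
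\end{equation}
has a positive eigenvalue for every nonzero $v\in T^{1,0}X$. By compactness, $c(X,\omega)>0$ exactly when $T^{1,0}X$ is RC-positive in the sense of Yang \cite{Yan18}.

\begin{corollary}\label{cor RC}
If $c_1(X)=0$ and $c(X,\omega)>0$, then
\[
c(X,\omega)^n\int_X\omega^n\leq 2^{2n-1}(2\pi)^n.
\]
On a K3 surface, $0<c(X,\omega)\leq 4\pi\big(2/\int_X\omega^2\big)^{1/2}$ for every K\"ahler form $\omega$.
\end{corollary}

The strict positivity in the last statement is a theorem of Chou and Wu \cite{CW26}; our contribution is the upper bound.

\section{Preliminaries}

\subsection{Twisted cotangent bundles and deformations}

A class in $H^{1,1}(Y,\RR)$ on a compact K\"ahler manifold $Y$ is pseudoeffective if it contains a closed positive current. These classes form a closed convex cone, whose interior consists of the big classes. For divisor classes on a projective manifold, these notions agree with the algebraic ones.

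We have $p_*\OO(j)=S^j\Omega_X$ for $j\geq0$. Thus, for a line bundle $H$ and $j\geq1$, a nonzero section of $S^j\Omega_X\otimes H^m$ makes $\Omega_X\tw{\frac mjH}$ pseudoeffective. Conversely, if $X$ is projective, $s\in\QQ$, and $\Omega_X\tw{sH}$ is big, then there is such a section with $m=sj$.

\begin{lemma}\label{basic}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $\alpha\in H^{1,1}(X,\RR)$.
\begin{enumerate}
\item If $\alpha$ is nef, $\alpha^n>0$, and $\Omega_X\tw{s\alpha}$ is pseudoeffective for some $s<1$, then $\Omega_X\tw{\alpha}$ is big.
\item If $f:X'\to X$ is a finite \'etale cover and $\Omega_{X'}\tw{f^*\alpha}$ is pseudoeffective, then so is $\Omega_X\tw{\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $\alpha$ is big by \cite[Theorem 0.5]{DP04}, so it is the sum of a K\"ahler class $\kappa$ and a pseudoeffective class. For large $M>1$, the class $\zeta+Mp^*\kappa$ is K\"ahler, and hence $\zeta+Mp^*\alpha$ is big. The class $\zeta+p^*\alpha$ lies in the open segment joining this big class to the pseudoeffective class $\zeta+sp^*\alpha$, so it is big.

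In the second case, $f$ induces a finite \'etale map $\PP(\Omega_{X'})\to\PP(\Omega_X)$, which pulls $\zeta+p^*\alpha$ back to the corresponding class for $X'$. The push-forward of a positive current in the latter class, divided by $\deg f$, is a positive current in $\zeta+p^*\alpha$.
\end{proof}

In the next two lemmas, we trivialize a family of compact manifolds differentiably near the central fiber, and so identify the real cohomology of all nearby fibers. If the central fiber has a K\"ahler form, then by the Kodaira--Spencer stability theorem it extends to a smooth family of K\"ahler forms on the nearby fibers. The first lemma is well known; compare Diverio's appendix to \cite{AH21}.

\begin{lemma}\label{closed}
Let $(Y_b)_{b\in B}$ be a smooth family of compact complex manifolds with $Y_0$ K\"ahler. Let $b_i\to0$, and let $\gamma_i$ be pseudoeffective classes on $Y_{b_i}$ converging to $\gamma\in H^2(Y_0,\RR)$. Then $\gamma$ is a pseudoeffective class on $Y_0$.
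\end{lemma}

\begin{proof}
Let $N=\dim Y_0$, let $\eta_b$ be a smooth family of K\"ahler forms, and let $T_i\in\gamma_i$ be closed positive currents. The numbers
\[
\int T_i\wedge\eta_{b_i}^{N-1}=\gamma_i\cdot[\eta_{b_i}]^{N-1}
\]
are bounded, so the $T_i$ have bounded mass on the underlying smooth manifold. A subsequence converges weakly to a closed current $T\in\gamma$ of order zero. The complex structures of $Y_{b_i}$ converge uniformly to that of $Y_0$. Therefore $T$ is of type $(1,1)$ and positive on $Y_0$.
\end{proof}

The second lemma is the usual density argument of Green \cite[Section 5.3]{Voi03}. We include the proof because we need to approximate the K\"ahler class as well as the manifold.

\begin{lemma}\label{approx}
Let $X$ be a compact K\"ahler manifold with trivial canonical bundle, and let $\alpha$ be a K\"ahler class. There are a smooth family $(X_b)_{b\in B}$ with $X_0=X$, points $b_i\to0$, and classes $\alpha_i\in H^2(X,\QQ)$ converging to $\alpha$, such that $\alpha_i$ is a K\"ahler class on $X_{b_i}$.
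\end{lemma}

\begin{proof}
Take the Kuranishi family. Its base $B$ is smooth with tangent space $H^1(X,T^{1,0}X)$ at $0$, by the Bogomolov--Tian--Todorov theorem \cite{Tia87,Tod89}. For $b$ near $0$, the spaces $H^2(X_b,\OO_{X_b})$ form a holomorphic vector bundle, which we trivialize. For $\beta\in H^2(X,\RR)$, let $F(b,\beta)$ be the image of $\beta$ in $H^2(X_b,\OO_{X_b})$. Then $F(0,\alpha)=0$. Up to sign, the derivative of $F$ in $b$ at $(0,\alpha)$ is the contraction
\[
H^1(X,T^{1,0}X)\longrightarrow H^2(X,\OO_X),\qquad v\longmapsto v\,\lrcorner\,\alpha;
\]
see \cite[Section 5.3]{Voi03}.

This map is surjective. Indeed, let $\omega\in\alpha$ be the Ricci-flat K\"ahler form \cite{Yau78}. Every class in $H^2(X,\OO_X)$ is represented by $\bar\sigma$ for a holomorphic $2$-form $\sigma$, and $\sigma$ is parallel by Bochner's theorem. Define a $(0,1)$-form $v$ with values in $T^{1,0}X$ by
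\[
\omega(v(\bar u),\bar w)=\tfrac12\,\bar\sigma(\bar u,\bar w).
\]
Then $v$ is parallel, hence $\bar\partial$-closed, and $v\,\lrcorner\,\omega=\bar\sigma$.

By the implicit function theorem, there is a continuous map $\beta\mapsto b(\beta)$ near $\alpha$ with $b(\alpha)=0$ and $F(b(\beta),\beta)=0$. As $\beta$ is real, it is of type $(1,1)$ on $X_{b(\beta)}$. Extend $\omega$ to a smooth family of K\"ahler forms $\omega_b$. The $\omega_{b(\beta)}$-harmonic representative of $\beta$ is a real $(1,1)$-form that tends uniformly to $\omega$ as $\beta\to\alpha$. So it is positive for $\beta$ near $\alpha$. It remains to choose rational classes $\alpha_i\to\alpha$ and set $b_i=b(\alpha_i)$.
\end{proof}

\subsection{Slopes and symmetric differentials}

We first record two situations in which \eqref{slope} holds.

\begin{lemma}\label{nu}
Let $X$ be a projective manifold and let $\alpha$ be a positive multiple of an ample class.
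\begin{enumerate}
\item If $X$ is not uniruled, then \eqref{slope} holds with $\nu=K_X\cdot\alpha^{n-1}/\alpha^n\geq0$.
\item If $-K_X$ is nef, then \eqref{slope} holds with $\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is nonzero and saturated. If $X$ is not uniruled, then every torsion-free quotient of $\Omega_X$ has nonnegative degree with respect to $\alpha$, by Miyaoka's theorem \cite{Miy87}. Hence $K_X\cdot\alpha^{n-1}\geq0$ and $c_1(\mathcal F)\cdot\alpha^{n-1}\leq K_X\cdot\alpha^{n-1}$.

If $-K_X$ is nef, then every torsion-free quotient of the tangent bundle has nonnegative degree with respect to $\alpha$, by \cite{Cao13,Ou23}. Outside codimension two, $\mathcal F^*$ is such a quotient. So $c_1(\mathcal F)\cdot\alpha^{n-1}\leq0$.
\end{proof}

The following elementary estimate will be applied both to hypersurfaces and to the diagonal. The variety $Y$ need not be compact.

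\begin{lemma}\label{filtration}
Let $Y$ be a smooth irreducible variety, $Z\subsetneq Y$ a nonempty smooth closed subvariety with ideal sheaf $I$, and $E$ a vector bundle on $Y$. Then
\[
h^0(Y,E)\leq\sum_{a\geq0}h^0\big(Z,E|_Z\otimes S^a(I/I^2)\big).
\]
\end{lemma}

\begin{proof}
Filter $H^0(Y,E)$ by the subspaces $W_a=H^0(Y,I^aE)$. The quotient $W_a/W_{a+1}$ injects into $H^0(Z,E\otimes I^a/I^{a+1})$, and $I^a/I^{a+1}=S^a(I/I^2)$. A section in every $W_a$ vanishes near $Z$ by Krull's intersection theorem, hence on all of $Y$. If the sum in the statement is finite, then $W_a$ is eventually constant, and so eventually zero. The inequality follows.
\end{proof}

For the rest of this section, $X$, $U$, $H$, $t$ and $\nu$ are as in Theorem \ref{general}, and we assume \eqref{slope}. We write
\[
V=H^n,\qquad r_j=\rank S^j\Omega_U=\binom{j+n-1}{n-1}.
\]

\begin{lemma}\label{diagonal}
For every $k\geq0$,
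\[
h^0(X,H^k)^2\leq\sum_{j\geq0}h^0(U,S^j\Omega_U\otimes H^{2k}).
\]
\end{lemma}

\begin{proof}
The space $H^0(X,H^k)\otimes H^0(X,H^k)$ injects into $H^0(U\times U,H^k\boxtimes H^k)$. Apply Lemma \ref{filtration} to the diagonal of $U\times U$. Its conormal bundle is $\Omega_U$, and $H^k\boxtimes H^k$ restricts to $H^{2k}$ on it.
\end{proof}

To bound the right-hand side, we cut $X$ down to a curve. For a vector bundle $E$ on a smooth projective curve, $\mu_{\max}(E)$ denotes the largest slope of a nonzero subsheaf.

\begin{lemma}\label{flag}
There are an integer $d\geq1$ and divisors $A_1,\dots,A_{n-1}\in|H^d|$ with the following properties. Each $Y_i=U\cap A_1\cap\dots\cap A_i$ is smooth, irreducible and of codimension $i$. The curve $C=Y_{n-1}$ is projective. For all integers $j\geq0$ and $l$,
\[
\mu_{\max}\big((S^j\Omega_U\otimes H^l)|_C\big)\leq(l+\nu tj)\,d^{n-1}V.
\]
\end{lemma}

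\begin{proof}
Consider the Harder--Narasimhan filtration of $\Omega_X^{**}$ with respect to $H$. By \eqref{slope}, its factors have slope at most $\nu tV$. We use Flenner's restriction theorem \cite[Theorem 7.1.1]{HL10}: on a normal complex projective variety, a semistable torsion-free sheaf stays semistable on a general complete intersection of hypersurfaces of the same sufficiently large degree. Choose $d$ so that $H^d$ is very ample and the theorem applies to all the factors, and choose the $A_i$ general.

Bertini's theorem gives the assertions on the $Y_i$. The curve $A_1\cap\dots\cap A_{n-1}$ avoids the singular locus of $X$ and the loci where the factors are not locally free, since these have codimension at least two. So $C$ is projective, and $\Omega_U|_C$ is filtered by semistable bundles of slope at most $\nu t\,d^{n-1}V$.

In characteristic zero, tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{HL10}, and a symmetric power is a direct summand of the tensor power. Therefore $\mu_{\max}(S^j\Omega_U|_C)\leq j\nu t\,d^{n-1}V$. Finally, $\deg H|_C=d^{n-1}V$.
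\end{proof}

We fix such a $d$; it does not depend on $j$ or $l$. The next lemma is the main estimate. The term $-(tj)^n$ in it is what yields the constant $2^{2n-1}$ rather than $2^{2n}$.

\begin{lemma}\label{upper}
Assume that
\begin{equation}\label{vanishing}
H^0(U,S^j\Omega_U\otimes H^m)=0\quad\text{for all integers }j\geq0\text{ and }m<tj.
\end{equation}
Then, for all integers $j\geq0$ and $m\geq tj$,
\[
h^0(U,S^j\Omega_U\otimes H^m)\leq r_j\,V\,(1+\nu)^{n-1}\,\frac{(m+nd)^n-(tj)^n}{n!}.
\]
\end{lemma}

\begin{proof}
Fix $j$. For $1\leq i\leq n-1$, put $g_i(l)=h^0(Y_i,(S^j\Omega_U\otimes H^l)|_{Y_i})$. We claim that, for $1\leq q\leq n-1$ and $x=l+\nu tj$,
\begin{equation}\label{claim}
g_{n-q}(l)=0\ \text{ if }x<0,\qquad
g_{n-q}(l)\leq r_j\,d^{n-q}\,V\,\frac{(x+qd)^q}{q!}\ \text{ if }x\geq0.
\end{equation}

We start with $q=1$. Let $E$ be a vector bundle on $C$ with $\mu_{\max}(E)\leq s$. If $s<0$, then $E$ has no sections. If $s\geq0$, then $E(-(\lfloor s\rfloor+1)y)$ has no sections for a point $y\in C$, so $h^0(C,E)\leq(s+1)\rank E$. By Lemma \ref{flag}, we may take $s=xd^{n-1}V$. Since $xd^{n-1}V+1\leq d^{n-1}V(x+d)$, we get \eqref{claim} for $q=1$.

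Suppose that \eqref{claim} holds for some $q\leq n-2$. The conormal bundle of $Y_{n-q}$ in $Y_{n-q-1}$ is $H^{-d}$, so Lemma \ref{filtration} gives
\[
g_{n-q-1}(l)\leq\sum_{a\geq0}g_{n-q}(l-ad).
\]
Only the terms with $x-ad\geq0$ contribute, so the sum vanishes if $x<0$. If $x\geq0$, we compare the sum with the integral of an increasing function:
\[
\sum_{0\leq a\leq x/d}\frac{(x-ad+qd)^q}{q!}
\leq\frac1d\int_0^{x+(q+1)d}\frac{y^q}{q!}\,dy
=\frac{(x+(q+1)d)^{q+1}}{d\,(q+1)!}.
\]
This proves \eqref{claim} by induction.

If $l\geq tj$, then $0\leq x\leq(1+\nu)l$. The case $q=n-1$ of \eqref{claim} therefore gives
\begin{equation}\label{g1}
g_1(l)\leq r_j\,V\,(1+\nu)^{n-1}\,d\,\frac{(l+(n-1)d)^{n-1}}{(n-1)!}
\leq r_j\,V\,(1+\nu)^{n-1}\int_{l+(n-1)d}^{l+nd}\frac{y^{n-1}}{(n-1)!}\,dy.
\end{equation}

Now filter $H^0(U,S^j\Omega_U\otimes H^m)$ by the order of vanishing along $Y_1$. The sections of order at least $a$ form a space isomorphic to $H^0(U,S^j\Omega_U\otimes H^{m-ad})$. By \eqref{vanishing}, this space is zero as soon as $m-ad<tj$. Hence
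\[
h^0(U,S^j\Omega_U\otimes H^m)\leq\sum_{a\geq0,\ m-ad\geq tj}g_1(m-ad).
\]
Apply \eqref{g1} to each term. The intervals of integration have disjoint interiors and are contained in $[tj,\,m+nd]$. Adding the integrals proves the lemma.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that there is no section as in the statement. Since $X$ is normal and $H$ is ample, we also have $H^0(U,H^m)=H^0(X,H^m)=0$ for $m<0$. So \eqref{vanishing} holds. By Lemmas \ref{diagonal} and \ref{upper},
\begin{equation}\label{count}
h^0(X,H^k)^2\leq\frac{V(1+\nu)^{n-1}}{n!}\sum_{0\leq j\leq2k/t}r_j\big((2k+nd)^n-(tj)^n\big).
\end{equation}
Divide by $k^{2n}$ and let $k\to\infty$. The left-hand side tends to $(V/n!)^2$ by asymptotic Riemann--Roch. Since $r_j=j^{n-1}/(n-1)!+O((j+1)^{n-2})$, the sum divided by $k^{2n}$ tends to
\[
\int_0^{2/t}\frac{s^{n-1}}{(n-1)!}\,\big(2^n-t^ns^n\big)\,ds
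=\frac1{n!}\left(\frac{2^{2n}}{t^n}-\frac{2^{2n}}{2\,t^n}\right)
=\frac{2^{2n-1}}{n!\,t^n}.
\]
Thus \eqref{count} gives
\[
\alpha^n=t^nV\leq2^{2n-1}(1+\nu)^{n-1},
\]
contrary to the hypothesis.

If $X$ is smooth, the section we have found shows that $\Omega_X\tw{\frac{m}{tj}\alpha}$ is pseudoeffective, where $m/(tj)<1$. By Lemma \ref{basic}, $\Omega_X\tw{\alpha}$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\alpha$ is K\"ahler and $\alpha^n>2^{2n-1}$. Some finite \'etale cover of $X$ has trivial canonical bundle \cite{Bea83}, and pulling back to it does not decrease $\alpha^n$. By Lemma \ref{basic}, to prove pseudoeffectivity we may therefore assume that $K_X$ is trivial.

Take $X_{b_i}$ and $\alpha_i$ from Lemma \ref{approx}. By the Kodaira embedding theorem, $X_{b_i}$ is projective and $\alpha_i$ is a positive multiple of an ample class. Since $c_1(X_{b_i})=0$, Lemma \ref{nu} gives \eqref{slope} with $\nu=0$. For large $i$ we have $\alpha_i^n>2^{2n-1}$, so $\Omega_{X_{b_i}}\tw{\alpha_i}$ is pseudoeffective by Theorem \ref{general}. The manifolds $\PP(\Omega_{X_b})$ form a smooth family with K\"ahler central fiber, in which the tautological class is constant. By Lemma \ref{closed}, $\Omega_X\tw{\alpha}$ is pseudoeffective.

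Now let $\alpha$ be nef with $\alpha^n\geq2^{2n-1}$, and let $\kappa$ be a K\"ahler class. For $\varepsilon>0$, the class $\alpha+\varepsilon\kappa$ is K\"ahler and $(\alpha+\varepsilon\kappa)^n>2^{2n-1}$. So $\Omega_X\tw{\alpha+\varepsilon\kappa}$ is pseudoeffective, and letting $\varepsilon\to0$ proves the first assertion.

If $\alpha^n>2^{2n-1}$, the first assertion applies to $s\alpha$ for some $0<s<1$. Then $\Omega_X\tw{\alpha}$ is big by Lemma \ref{basic}.
\end{proof}

For the finiteness statements, we use the theorem of Koll\'ar and Matsusaka \cite{KM83}: polarized manifolds $(X,H)$ of dimension $n$ with given values of $H^n$ and $K_X\cdot H^{n-1}$ form a bounded family. In particular, they fall into finitely many deformation families.

\begin{proof}[Proof of Corollary \ref{cor AH}]
If $\Omega_X\otimes H$ is not big, then Theorem \ref{main} gives $1\leq H^n\leq2^{2n-1}$. As $K_X\cdot H^{n-1}=0$, the theorem of Koll\'ar and Matsusaka applies to each of the finitely many values of $H^n$.
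\end{proof}

\begin{proof}[Proof of Corollary \ref{cor other}]
In the first case, $\alpha$ is a limit of ample $\QQ$-divisor classes $\alpha_i$ with $\alpha_i^n>2^{2n-1}$. By Lemma \ref{nu} and Theorem \ref{general}, each $\Omega_X\tw{\alpha_i}$ is big. So $\Omega_X\tw{\alpha}$ is pseudoeffective.

In the second case, $X$ is not uniruled. For $\alpha=\varepsilon K_X$, Lemma \ref{nu} allows us to take $\nu=1/\varepsilon$. If $\Omega_X\tw{\varepsilon K_X}$ is not big, then Theorem \ref{general} gives
\[
K_X^n\leq2^{2n-1}\,\varepsilon^{-n}\,(1+1/\varepsilon)^{n-1}.
\]
We conclude by the theorem of Koll\'ar and Matsusaka with $H=K_X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $(S,H)$ be a K3 surface whose Picard group is generated by an ample class $H$ with $H^2=8$. By \cite[Theorem B]{GO20}, $\Omega_S\tw{tH}$ is pseudoeffective if and only if $t\geq1$. This proves the first assertion.

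For the second, let $n=2k$, let $X$ be the product of $k$ copies of $S$, and let $L=H\boxtimes\dots\boxtimes H$. Then $L^n=n!\,2^n$. By the K\"unneth formula,
\[
H^0(X,S^j\Omega_X\otimes L^m)=\bigoplus_{j_1+\dots+j_k=j}\ \bigotimes_{i=1}^kH^0(S,S^{j_i}\Omega_S\otimes H^m).
\]
Suppose that this space is nonzero for some $j\geq1$. In a nonzero summand, the largest $j_i$ is at least $j/k$, and the description of $S$ above gives $m\geq j_i\geq j/k$. So $\Omega_X\tw{tL}$ is not big for any rational $t<1/k$. By Lemma \ref{basic}, it is not pseudoeffective for any $t<1/k$. As $t\to1/k$, the volume $(tL)^n$ tends to $n!\,(4/n)^n$.

For the third, let $X\subset\PP^{2n-1}$ be a smooth complete intersection of $n-1$ hypersurfaces of large degree $\delta$, and let $H$ be the hyperplane bundle. Schneider's theorem \cite{Sch92} states that a submanifold of $\PP^N$ of dimension greater than $N/2$ has no nonzero section of $S^j\Omega\otimes\OO(m)$ with $m<j$. So $\Omega_X\tw{\alpha}$ is not big for $\alpha=H/2$. We have $\alpha^n=\delta^{n-1}/2^n$, and Lemma \ref{nu} gives \eqref{slope} with $\nu=2((n-1)\delta-2n)$. As $\delta\to\infty$, the ratio $\alpha^n/(1+\nu)^{n-1}$ tends to a positive limit, while $\nu\to\infty$. Hence no smaller exponent is possible.
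\end{proof}

\begin{remark}
For an individual deformation type, a smaller constant may work. For a very general manifold of $K3^{[k]}$ type, Anella and H\"oring \cite{AH21} show that the exact threshold is given by the largest root of $(\zeta+p^*\alpha)^{4k-1}$, viewed as a polynomial in the Beauville--Bogomolov square $q$ of $\alpha$. For $k=2$, the root is $3+\sqrt{21/5}$, which corresponds to $\alpha^4\approx76.5$. For $k=3$, the Fujiki constants and Chern numbers in \cite{HHT12} give the polynomial $330(21q^3-108q^2+120q-32)$, and its largest root corresponds to $\alpha^6\approx770$. The constants of Theorem \ref{main} in these dimensions are $128$ and $2048$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor RC}]
Let $0<c<c(X,\omega)$, and choose $h$ so that \eqref{RC} has a positive eigenvalue for every $v\neq0$. The metric $h$ induces a metric on $\OO_{\PP(\Omega_X)}(1)$, whose Chern form $\theta$ represents $\zeta$. At the point given by a unit tangent vector $v$, the restriction of $\theta$ to the horizontal space of the Chern connection is $-\frac1{2\pi}\langle\sqrt{-1}R^hv,v\rangle_h$. So the form
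\[
\Theta=\theta+\frac{c}{2\pi}\,p^*\omega
\]
has a negative eigenvalue at every point.

We claim that $[\Theta]$ is not pseudoeffective. Otherwise $\Theta+\sqrt{-1}\partial\bar\partial\varphi\geq0$ for a quasi-plurisubharmonic function $\varphi$. Being upper semicontinuous, $\varphi$ attains a finite maximum at some point. Take a small holomorphic disc through that point on which $\Theta$ is negative. The restriction of $\varphi$ to the disc is strictly subharmonic and has an interior maximum, which is impossible.

Theorem \ref{main}, applied to $\alpha=\frac c{2\pi}[\omega]$, now gives $c^n\int_X\omega^n<2^{2n-1}(2\pi)^n$. Letting $c\to c(X,\omega)$ proves the inequality. If $X$ is a K3 surface, then $T^{1,0}X$ has an RC-positive Hermitian metric by \cite{CW26}. Hence $c(X,\omega)>0$, and the case $n=2$ of the inequality gives the stated upper bound.
\end{proof}

\end{document}
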